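\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,enumerate}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem,style=definition]{definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\td}{\mathtt{td}}
\newcommand{\bin}{\mathrm{bin}}
\newcommand{\GE}{\textsc{$k\times r$-Grid Embedding}}
\newcommand{\lend}{{\vdash}}
\newcommand{\rend}{{\dashv}}
\newcommand{\blank}{{\sqcup}}
\newcommand{\fresh}{{\circ}}

\title{Grid Recognition with Small Components:\\ Optimal Running Time and the Role of the Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k\times r$ grid graph is a subgraph of the grid with $k$ rows and $r$ columns. Gupta, Sa'ar and Zehavi proved that recognizing these graphs is fixed-parameter tractable (FPT) parameterized by $k+c$, where $c$ is the maximum size of a connected component. Their algorithm takes time $2^{2^{\OO(kc)}}n^{\OO(1)}$. We improve this bound and show that the improvement is best possible.
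First, we solve the problem in time $2^{k\cdot 2^{\OO(c)}}n$. More precisely, the running time is $(2tc)^{\OO(kt)}n$ if there are $t$ components up to isomorphism.
Second, we prove matching lower bounds under the Exponential Time Hypothesis. In particular, neither $2^{k\cdot 2^{o(c)}}n^{\OO(1)}$ nor $2^{\OO(k)+2^{\OO(c)}}n^{\OO(1)}$ is attainable.
Third, we show that $k$ cannot be removed from the parameter: the problem is in XP parameterized by $c$ if and only if $\mathsf{E}=\mathsf{NE}$. Unless this collapse occurs, there is no polynomial-time algorithm even for forests whose components come from one fixed finite family of trees.
\end{abstract}

\section{Introduction}

A graph is a \emph{$k\times r$ grid graph} if its vertices can be placed on distinct points of $[k]\times[r]$ so that every edge has length one. The \GE\ problem asks whether a given $n$-vertex graph $G$ has this property. The problem originates in VLSI layout. Bhatt and Cosmadakis~\cite{BC} showed that it is NP-hard on trees when the dimensions are unrestricted. That unrestricted version can be solved in time $n^{\OO(\sqrt n)}$~\cite{GSZ2,IK}, which is nearly optimal under the Exponential Time Hypothesis (ETH)~\cite{IK}.

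When the dimensions are restricted, the components of $G$ compete for space, and recognition becomes a packing problem. Let $c=\mathsf{mcc}(G)$ be the maximum number of vertices in a connected component of $G$. Gupta, Sa'ar and Zehavi~\cite{GSZ} proved that \GE\ is NP-hard for $k=3$, and that it is FPT parameterized by $k+c$. Their algorithm describes an embedding as a walk in a digraph of blocks and finds the walk by integer programming, in time $2^{2^{\OO(kc)}}n^{\OO(1)}$. They deduced FPT algorithms for strip packing and for the parameter $k$ plus treedepth. We know of no later improvement. Their theorem raises two questions: what is the right dependence on the parameters, and is $k$ needed at all?

Related work on tilings does not decide the second question. For a fixed set of polyominoes available in unlimited supply, it is easy to decide whether a given rectangle can be tiled (see~\cite{Pak}), although counting the tilings is hard~\cite{CX}. On the other hand, Gottesman and Irani~\cite{GI} proved that tiling a square under fixed local rules and boundary conditions is NEXP-complete when the side length is given in binary. In our problem the supply of each piece is prescribed, a setting recently studied for two-colored Wang tiles by Aichholzer et al.~\cite{A+}. Moreover, our pieces are abstract graphs, so they may turn over and bend.

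\subsection*{Our Contribution and Main Proof Ideas}

We answer both questions. Throughout, $t$ denotes the number of isomorphism classes of connected components of $G$.

\medskip\noindent\textbf{\emph{I. A Faster Algorithm.}}
We reduce the dependence on $k$ from double exponential to single exponential.

\begin{restatable}{theorem}{thmAlg}\label{thm:alg}
\GE\ can be solved in time $(2tc)^{\OO(kt)}\cdot n$, and in time $2^{k\cdot 2^{\OO(c)}}\cdot n$.
\end{restatable}

Thus, for fixed $c$, the problem is polynomial up to height $k=\OO(\log n)$, rather than $\OO(\log\log n)$. It is also polynomial for fixed $k$ and $t$, however large the components are.

As in~\cite{GSZ}, we search for a walk that uses each component the right number of times. Our digraph scans one grid point at a time, and it identifies the embedded part of a component by the edges leaving that part, as in Saxe's algorithm for bandwidth~\cite{Saxe}. It remains to find a walk with prescribed label counts in a digraph with $N$ nodes and $d$ labels. Kopczy\'nski and To~\cite{KT,To} solve this with a dependence of $(Nd)^{\OO(d^2)}$, which would suffice for the second bound of the theorem. For the first bound we obtain $(Nd)^{\OO(d)}$, by repeatedly halving the walk with the necklace splitting theorem. Splitting tuples of words in this manner is an idea from the study of multiple context-free languages~\cite{Ho,GMS}, and halving the target vector is an idea from integer programming~\cite{JR}.

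The same method applies to \textsc{2-Strip Packing}, where rectangles with integer sides of length at most $\ell$ are to be packed, axis-parallel, into a $k\times W$ strip. The previous bounds were $8^{k\ell}n^{\OO(\ell^2)}W$ for $n$ rectangles~\cite{AKMS}, and $2^{2^{\OO(k\ell^2)}}$ times a polynomial~\cite{GSZ}.

\begin{restatable}{corollary}{corStrip}\label{cor:strip}
An instance $I$ of \textsc{2-Strip Packing}, with or without rotations by $90^\circ$, can be solved in time $(2\ell)^{\OO(k\ell^2)}|I|^{\OO(1)}$, even if $W$ and the multiplicities are given in binary.
\end{restatable}

\noindent\textbf{\emph{II. Optimality.}}
The running time in Theorem~\ref{thm:alg} has the right form, already on forests.

\begin{restatable}{theorem}{thmETH}\label{thm:eth}
There is a constant $\delta>0$ such that, unless the ETH fails, \GE\ on forests cannot be solved within any of the following time bounds:
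\begin{enumerate}[(a)]
\item $2^{2^{\OO(\mu)}}\cdot(2^kn)^{\OO(\mu)}$, where $\mu=2^{\delta c}$;
\item $2^{k^{1-\varepsilon}\cdot 2^{\OO(c)}}n^{\OO(1)}$, for any fixed $\varepsilon>0$;
\item $2^{k\cdot o(t/\log t)}n^{\OO(1)}$;
\item $2^{2^{o(k+c)}}n^{\OO(1)}$.
\end{enumerate}
\end{restatable}

Item~(a) excludes both $2^{k\cdot2^{o(c)}}n^{\OO(1)}$ and $2^{\OO(k)+2^{\OO(c)}}n^{\OO(1)}$. So the exponent must contain a term exponential in $c$, and this term must multiply $k$. By item~(c), the first bound of Theorem~\ref{thm:alg} is optimal up to logarithmic factors in the exponent. By item~(d), the optimal dependence on the combined parameter of~\cite{GSZ} is $2^{2^{\Theta(k+c)}}$. We also obtain the optimal dependence on the treedepth $\td$ of $G$.

\begin{restatable}{corollary}{corTd}\label{cor:td}
\GE\ can be solved in time $2^{k\cdot2^{2^{\OO(\td)}}}n$. Unless the ETH fails, it cannot be solved in time $2^{k\cdot2^{2^{o(\td)}}}n^{\OO(1)}$, even on forests.
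\end{restatable}

\noindent\textbf{\emph{III. Parameterization by Component Size Alone.}}
For fixed $c$ there are only polynomially many instances of each size, up to isomorphism. By Mahaney's theorem~\cite{Mah}, the problem is therefore not NP-hard for any fixed $c$, unless $\mathsf{P}=\mathsf{NP}$; a similar remark appears in~\cite{A+}. Nevertheless it is intractable, and we identify the exact assumption needed to say so.

\begin{restatable}{theorem}{thmNE}\label{thm:ne}
There is a finite family $\mathcal T$ of trees for which the following are equivalent:
\begin{enumerate}[(i)]
\item \GE\ is solvable in polynomial time on forests whose components are isomorphic to members of $\mathcal T$;
\item \GE\ is in XP parameterized by $c$;
\item $\mathsf{E}=\mathsf{NE}$.
\end{enumerate}
In particular, \GE\ is not FPT parameterized by $c$, unless $\mathsf{EXP}=\mathsf{NEXP}$.
\end{restatable}

Theorems~\ref{thm:eth} and~\ref{thm:ne} come from one reduction, in which an embedding spells out the run of a Turing machine with $\Theta(k)$ tape cells. Symbols are passed between trees by bumps and dents, as in simulations of Wang tiles by polyominoes~\cite{Gol,DD}. The trees are stiffened by paths of degree-four vertices, as in~\cite{BC}, but their teeth can still flip and their corners can still move. Counting arguments show that none of this helps when the grid must be filled completely. For Theorem~\ref{thm:ne} the input of the machine is encoded in the dimensions of the grid, as in~\cite{GI}. For Theorem~\ref{thm:eth} it is encoded in the multiplicities of the components, each of which carries $\Theta(k)$ bits.

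We leave three points open. We do not close the logarithmic gap in Theorem~\ref{thm:eth}(c). We do not rule out fixed-parameter tractability in $c$ under the ETH or under $\mathsf{FPT}\ne\mathsf{W}[1]$; from the ETH we only get, by item~(a), that time $2^{2^{2^{o(c)}}}n^{\OO(1)}$ is impossible. Finally, our lower bounds do not apply to rectangles, so the complexity of \textsc{2-Strip Packing} parameterized by $\ell$ alone is not settled here.

\section{Preliminaries}

We write $[i,j]=\{i,\dots,j\}$ and $[j]=[1,j]$. Logarithms are to base two, and $\bin(j)$ is the binary expansion of $j$. Running times refer to the word RAM.

\paragraph{Grid Embedding.}
An \emph{embedding} of $G$ is an injection $f:V(G)\to\mathbb Z^2$ that maps adjacent vertices to points at distance one. It is a \emph{$k\times r$ embedding} if its image lies in $[k]\times[r]$. Empty rows and columns can be deleted, so we assume $k,r\le n$. We also assume that $n\le kr$ and that $G$ is planar of maximum degree at most four, since otherwise we can reject.

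By the linear-time isomorphism test for planar graphs~\cite{HW}, in time $\OO(tn)$ we can compute representatives $C_1,\dots,C_t$ of the components and their multiplicities $n_1,\dots,n_t$. An embedded connected graph on at most $c$ vertices is determined, up to translation, by the directions of a walk of length at most $4c$ that traverses all its edges. Hence we may reject as soon as more than $4^{4c+1}$ classes are found, and we assume that $t=2^{\OO(c)}$.

\paragraph{Necklace Splitting.}
We use the following theorem of Goldberg and West~\cite{GW}; see also~\cite{AW}.

\begin{theorem}[\cite{GW}]\label{thm:necklace}
Suppose that each of $d$ letters occurs an even number of times in a word over these letters. Then the word can be cut in at most $d$ places, and the pieces can be divided into two sets, so that each set contains half of the occurrences of every letter.
\end{theorem}

Without the parity assumption, the same holds with ``half'' rounded up or down for each letter. Indeed, delete one occurrence of each letter that occurs an odd number of times, apply the theorem, and restore the deleted occurrences.

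\paragraph{Complexity Assumptions.}
By the sparsification lemma~\cite{IPZ}, the ETH implies that \textsc{3-SAT} with $m$ clauses cannot be solved in time $2^{o(m)}$. The classes $\mathsf E$ and $\mathsf{NE}$ consist of the languages decidable in time $2^{\OO(|z|)}$ on input $z$, deterministically and nondeterministically, respectively. By padding, $\mathsf E=\mathsf{NE}$ implies $\mathsf{EXP}=\mathsf{NEXP}$. A problem is in XP parameterized by $c$ if it can be solved in time $n^{F(c)}$ for some computable function $F$.

\section{A Faster FPT Algorithm on General Graphs}

We begin with the subroutine that replaces integer programming. In a digraph whose arcs carry labels from a set of size $d$, the \emph{count vector} of a walk records how many times it traverses an arc of each label. Loops, and parallel arcs with different labels, are allowed.

\begin{lemma}\label{lem:walk}
Given such a digraph with $N\ge2$ nodes, two of its nodes, and a vector $b\in\mathbb Z_{\ge0}^d$, we can decide whether some walk from the first node to the second has count vector $b$, using $(Nd)^{\OO(d)}\log(2+\|b\|_\infty)$ arithmetic operations.
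\end{lemma}

\begin{proof}
Let $M=2d+4$. A \emph{bundle} is a sequence of at most $M$ walks, where walks of length zero are allowed. Its count vector is the sum of those of its walks. Its \emph{signature} consists of this vector and the list of the pairs (first node, last node) of its walks.

We first show that every bundle can be halved. Let its count vector be $a$. Write down the labels of its walks in order, with a new letter \$ between consecutive walks, and apply Theorem~\ref{thm:necklace} with $d+1$ letters. This yields at most $d+2$ pieces, divided into two sets. Each set contains at most $\lceil(M-1)/2\rceil=d+2$ copies of \$. A piece with $s$ copies of \$ corresponds to $s+1$ subwalks. Hence each set yields at most $(d+2)+(d+2)=M$ subwalks, and so forms a bundle. The $i$-th entry of its count vector is $\lfloor a_i/2\rfloor$ or $\lceil a_i/2\rceil$. The original bundle is recovered by ordering and concatenating the walks of the two halves.

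For $j\ge0$, let
\[
B_j=\bigl\{a\in\mathbb Z^d:\ \lfloor b_i/2^j\rfloor\le a_i\le\lceil b_i/2^j\rceil\text{ for all }i\bigr\},
\]
and let $\Sigma_j$ be the set of signatures of bundles with count vector in $B_j$. Then $|\Sigma_j|\le2^d(N^2+1)^M$. Moreover, both halves of a bundle with count vector in $B_j$ have count vectors in $B_{j+1}$.

Let $J\ge0$ be minimal with $2^J\ge\|b\|_\infty$. A bundle with count vector in $B_J$ has at most $d$ arcs in total, so we can compute $\Sigma_J$ by enumeration in time $(Nd)^{\OO(d)}$. To compute $\Sigma_j$ from $\Sigma_{j+1}$, consider every two signatures in $\Sigma_{j+1}$ whose vectors sum to a member of $B_j$. Try every ordering of their at most $2M$ pairs, and every division of the ordering into at most $M$ consecutive groups. If in every group each pair ends at the node where the next one begins, record the signature obtained by concatenating each group. Every recorded signature belongs to $\Sigma_j$, and by the halving argument every member of $\Sigma_j$ is recorded. This step takes $|\Sigma_{j+1}|^2(2M)!\,2^{\OO(M)}=(Nd)^{\OO(d)}$ operations. Since $B_0=\{b\}$, the answer can be read from $\Sigma_0$.
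\end{proof}

\thmAlg*

\begin{proof}
\textbf{Overview:} We scan $[k]\times[r]$ column by column, visiting rows $1,\dots,k$ within each column. The \emph{front point} of a row is its most recently scanned point. A scanned point with an unscanned neighbor is a front point. When the scan reaches row $i$, the scanned neighbors of the current point are the front points of rows $i$ and $i-1$, where these exist. We build a digraph whose nodes describe the components that are partly embedded.

\medskip\noindent\textbf{Algorithm:} For $U\subseteq V(C_j)$, let $\partial U$ be the set of vertices of $U$ that have a neighbor outside $U$. A \emph{fragment} is a triple $(j,U,\pi)$, where $\emptyset\ne U\subsetneq V(C_j)$ and $\pi:\partial U\to[k]$ is an injection whose values differ by less than $c$. A \emph{state} is a pair $(i,\mathcal F)$, where $i\in[k]$ and $\mathcal F$ is a set of fragments whose maps have pairwise disjoint images. The nodes of the digraph are the states. Each arc leaving $(i,\mathcal F)$ replaces $i$ by the next row, cyclically, and is of one of two kinds.
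\begin{itemize}
\item \emph{Leave the point empty.} This is allowed if no fragment assigns a vertex to row $i$. The set $\mathcal F$ is unchanged, and the label is $0$.
\item \emph{Place a vertex.} Choose $(j,U,\pi)\in\mathcal F$, or choose $j\in[t]$ and let $U$ and $\pi$ be empty. Choose $v\in V(C_j)\setminus U$ such that $\pi$ maps every neighbor of $v$ in $U$ to $i$ or $i-1$. Put $U'=U\cup\{v\}$, extend $\pi$ by $v\mapsto i$, and restrict it to $\partial U'$ to obtain $\pi'$. Remove the chosen fragment, if any. If $U'=V(C_j)$, the label is $j$. Otherwise add $(j,U',\pi')$, and the label is $0$. The arc exists only if the result is a state in which no vertex other than the newly placed one is assigned to row $i$.
\end{itemize}
Using Lemma~\ref{lem:walk}, we accept if and only if there is a walk from $(1,\emptyset)$ to itself with exactly $n_j$ labels $j$ for every $j\in[t]$, and exactly $kr-\sum_jn_j$ labels $0$.

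\medskip\noindent\textbf{Correctness:} Given a $k\times r$ embedding, record at each moment of the scan one fragment for each partly scanned component: its class, its set $U$ of scanned vertices, and the rows of $\partial U$. The vertices of these sets $\partial U$ lie at distinct front points, and a component spans at most $c$ rows. So we obtain a sequence of states, and it is a walk with the required count vector.

Conversely, such a walk has $kr$ arcs. Follow it along the scan, placing vertices as instructed and starting a new copy of $C_j$ whenever $U=\emptyset$ is chosen. By induction, each vertex $u\in\partial U$ of each fragment lies at the front point of row $\pi(u)$. Indeed, an arc changes only the front point of row $i$, and no earlier vertex remains assigned to that row. Hence every edge has length one, as is checked when its second endpoint is placed. The last state has no fragments, so every copy is completed. By the label counts there are exactly $n_j$ copies of $C_j$.

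\medskip\noindent\textbf{Running time:} For each row that is assigned a vertex $u$ in a state, record the class $j$, the vertex $u$, the set of edges at $u$ that leave $U$, and the distance to the first row used by the same fragment. There are at most $16tc^2$ possibilities. These records determine how the rows are grouped into fragments. They also determine each $U$: since $C_j$ is connected, $U$ is the set of vertices reachable from $\partial U$ without using a recorded edge. Thus the number of states is
\[
N\le k(1+16tc^2)^k=(2tc)^{\OO(k)},
\]
and the digraph can be built in time $(2tc)^{\OO(k)}$. Lemma~\ref{lem:walk} with $d=t+1$ takes time $(2tc)^{\OO(kt)}\log(2n)$. Adding $\OO(tn)$ for the preprocessing gives the first bound. The second follows from $t=2^{\OO(c)}$.
\end{proof}

\corStrip*

\begin{proof}
Rounding all coordinates down preserves a packing, so we may assume that they are integers. Scan the unit cells in the order used above. A state consists of the current row $i$ and one counter in $[0,\ell]$ for each row, giving the number of unscanned cells of that row that are already covered. These cells always form an initial segment of the unscanned part of the row.

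If counter $i$ is positive, we decrease it. Otherwise we either leave the cell empty, or make it the first cell of a rectangle that occupies $a$ rows and $b$ columns in an allowed orientation. The latter requires that counters $i,\dots,i+a-1$ exist and are zero. It sets the first of them to $b-1$ and the others to $b$. Such an arc is labeled by the size of the rectangle, and all other arcs are labeled $0$. Packings correspond to walks of length $kW$ from the all-zero state at row $1$ to itself that have the given multiplicities as label counts. Apply Lemma~\ref{lem:walk} with $N\le k(\ell+1)^k$ and $d\le\ell^2+1$.
\end{proof}

\section{Hardness Results}

The reduction has two stages. We first reduce an intermediate problem, \textsc{Stacking}, to \GE\ on forests. We then simulate Turing machines by \textsc{Stacking}, and apply the simulation to two particular machines.

\subsection{Reduction from Stacking to Grid Embedding}

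Fix an alphabet $\Gamma=[0,\gamma]$ with $\gamma\ge1$. In this subsection, implicit constants may depend on $\gamma$.

\begin{definition}[Bars and Stacks]
A \emph{bar} of length $s\ge1$ is a pair $(a_1\cdots a_s\to b_1\cdots b_s)$ of words over $\Gamma$. Its $j$-th \emph{slot} has \emph{lower symbol} $a_j$ and \emph{upper symbol} $b_j$. We identify a bar with the bar obtained by reversing both words.

A \emph{$w\times h$ stack} consists of words $z_0,\dots,z_h\in\Gamma^w$ and, for each \emph{level} $y\in[h]$, a partition of $[w]$ into intervals. We require that $z_0=z_h=0^w$ and that no other word contains $0$. Each interval $I$ of level $y$ \emph{uses} the bar $(z_{y-1}|_I\to z_y|_I)$.
\end{definition}

\begin{definition}[The Stacking Problem]
Given a multiset $\mathcal B$ of bars and integers $w\le h$, \textsc{Stacking} asks whether some $w\times h$ stack uses exactly the multiset $\mathcal B$. The instance is \emph{balanced} if there are $wh$ slots in total, exactly $w$ of them have lower symbol $0$, and every symbol occurs equally often as a lower and as an upper symbol.
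\end{definition}

Every yes-instance is balanced, so we consider only balanced instances.

\medskip\noindent\textbf{Reduction:} From now on we picture the first coordinate as horizontal. Put $e=10(\gamma+1)$ and $H=2e+2$. For a bar $\beta=(a_1\cdots a_s\to b_1\cdots b_s)$, let $L=27s$ and $S=\{5,8,11,\dots,L-4\}$. The column $27(j-1)+14\in S$ is the \emph{port} of slot $j$. For $x\in S$, define
\[
(d_x,u_x)=\begin{cases}(e-10a_j,\ e+1+10b_j)&\text{if $x$ is the port of slot $j$,}\\(e,\ e+1)&\text{if $x$ is not a port.}\end{cases}
\]
The tree $T_\beta$ has as vertices the points of the sets $[x-1,x+1]\times[-d_x,u_x]$ for $x\in S$, and of the \emph{margins} $([1,3]\cup[L-2,L])\times[-e,e+1]$. Its edges are the following unit segments between these points:
\begin{itemize}
\item all horizontal segments in row $0$;
\item the segments from $(x,0)$ to $(x,\pm1)$, for $4\le x\le L-3$;
\item for $x\in S$, all vertical segments in column $x$, and the segments from $(x,y)$ to $(x\pm1,y)$ with $|y|\ge2$;
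\item all horizontal segments within columns $[1,4]$ and within columns $[L-3,L]$.
\end{itemize}
Every vertex has a unique path to row $0$, so $T_\beta$ is a tree. It has $27sH+30\sum_j(b_j-a_j)=\OO(s)$ vertices. Reversing $\beta$ reflects $T_\beta$.

The vertices $(x,0)$ with $4\le x\le L-3$ form the \emph{spine}. Each column $x\in S$ has an upper \emph{tooth} of length $u_x$ and a lower tooth of length $d_x$. All teeth have length at least $10$. The \emph{shoulders} of these teeth are the vertices $(x\pm1,u_x)$ and $(x\pm1,-d_x)$, respectively. The upper tooth at a port with $b_j\ne0$ is a \emph{bump of size $b_j$}. The lower tooth at a port with $a_j\ne0$ is a \emph{dent of size $a_j$}.

We call the vertices of degree four \emph{joints}. They are the spine vertices and, on a tooth of length $\lambda$, the vertices of its central column at distances $2,\dots,\lambda-1$ from the spine. Every vertex is within distance five of a joint.

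Let $G_{\mathcal B}$ be the disjoint union of the trees $T_\beta$ for $\beta\in\mathcal B$, with multiplicity, and put
\[
k=27w,\qquad r=hH.
\]
Note that $k<r$. Since the instance is balanced, $G_{\mathcal B}$ has exactly $kr$ vertices. Hence a $k\times r$ embedding occupies every point of the grid.

We first describe the embeddings of a single tree.

\begin{lemma}\label{lem:rigid}
Let $f$ be an embedding of $T_\beta$. After applying an isometry of $\mathbb Z^2$, we have $f(x,0)=(x,0)$ on the spine, and the following hold for every $x\in S$.
\begin{enumerate}[(i)]
\item The two teeth of column $x$ point to opposite sides of the spine. If a tooth of length $\lambda$ points to side $\sigma\in\{1,-1\}$, then its joints lie at $(x,\sigma y)$ for $2\le y\le\lambda-1$. Moreover, $T_\beta$ occupies its \emph{body} $\{(x',\sigma y):|x'-x|\le1,\ 1\le y\le\lambda-1\}$ and its \emph{tip} $(x,\sigma\lambda)$.
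\item Suppose that $x$ is a port. A vertex embedded in columns $[x-1,x+1]$, outside row $0$ and these bodies and tips, is a shoulder. It belongs either to a tooth of column $x$, or to a tooth of column $x\pm3$. In the latter case it lies at distance $e-1$ or $e$ from row $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
All four points adjacent to the image of a joint are occupied by its neighbors. Consequently, two joints with a common neighbor are embedded on a straight line with that neighbor. Otherwise they would be opposite corners of a unit square and would have two common neighbors, which is impossible in a tree.

It follows that the spine is straight, and we normalize its position. The points $(x,\pm1)$ with $4\le x\le L-3$ are then occupied by neighbors of the spine. For $x\in S$, the vertices $(x,1)$ and $(x,-1)$ occupy the points $(x,\pm1)$ in some order. Consider the upper tooth, the lower one being symmetric, and let $f(x,1)=(x,\sigma)$. As $(x,0)$ and $(x,2)$ are joints, $f(x,2)=(x,2\sigma)$. The joint $(x,3)$ cannot lie at $(x\pm1,2\sigma)$, because the adjacent point $(x\pm1,\sigma)$ is occupied by a vertex that is not its neighbor. So $f(x,3)=(x,3\sigma)$, and the remaining joints of the tooth continue on this line. This proves~(i).

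The joints and their neighbors occupy exactly the bodies, the tips, and a segment of row $0$. Every other vertex is a shoulder or a margin vertex. A margin vertex is within distance five of a joint in one of the columns $4,5,L-4,L-3$, so it stays at least four columns away from every port. A shoulder is within distance two of the last joint of its tooth. The columns next to a port in $S$ are not ports, so their last joints are at distance $e-1$ or $e$ from row $0$. This proves~(ii).
\end{proof}

The next lemma is the main geometric step.

\begin{lemma}\label{lem:dent}
In a $k\times r$ embedding of $G_{\mathcal B}$, every dent of size $a$ is \emph{filled} by a bump of size at least $a$ of another tree. That is, the two teeth lie on the same line, point toward each other, and have adjacent tips.
\end{lemma}

\begin{proof}
Let $P$ be the tree containing the dent, and let $p=e-10a$ be the length of the dent. Choose coordinates so that the spine of $P$ lies in row $0$ and the tip of the dent is $(0,p)$. By Lemma~\ref{lem:rigid}(i), $P$ occupies
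\[
\{\pm2\}\times[1,e-1],\qquad\{\pm3\}\times[-e,e],\qquad[-1,1]\times\{p-1\}.
\]
So the \emph{pocket} $K=[-1,1]\times[p,e-2]$ lies inside the grid and is closed off on its left, right and bottom. By Lemma~\ref{lem:rigid}(ii), the only vertices of $P$ in $K$ are the one at $(0,p)$ and the two shoulders of the dent. These shoulders have height at most $p+1$.

The point $(0,p+2)$ is therefore occupied by another tree $Q$. A path of length at most five leads from it to a joint $z$ of $Q$. Since $p\le e-10$, this path stays in $K$, and $z$ has height at most $p+7\le e-3$. Every joint of $Q$ in $K$ lies in column $0$, as it cannot be adjacent to a point of $P$. The joint $z$ has an adjacent joint on its own spine or tooth, and that joint also lies in $K$. Hence this spine or tooth runs along column $0$.

It cannot be the spine. Otherwise $z$ or one of its neighbors on the spine would carry two teeth, and they would run into columns $\pm2$. So $z$ lies on a tooth, say of length $\lambda$. The tip of this tooth and its base $(0,y_Q)$ on the spine of $Q$ both lie above $(0,p)$, because $Q$ occupies the whole segment between them.

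Every column of $S$ has a non-port column of $S$ at distance three. Thus $Q$ occupies $\{x\}\times[y_Q-e,y_Q+e]$ for some $x\in\{3,-3\}$. This set is disjoint from $\{x\}\times[-e,e]$, so $y_Q\ge2e+1$. In particular the tooth points down, and its tip has height $y^*=y_Q-\lambda\in[p+1,p+6]$. Therefore
\[
\lambda\ \ge\ 2e+1-(p+6)\ =\ e+10a-5\ >\ e+1+10(a-1).
\]
Teeth other than bumps have length at most $e+1$, so this tooth is a bump of size at least $a$.

It remains to show that $y^*=p+1$. The region $R=[-1,1]\times[p,y^*]$ is enclosed by points of $P$ and by the body of the bump. It has at most $21$ points, so it contains no vertex of a third tree. Apply Lemma~\ref{lem:rigid}(ii) to $P$ and to $Q$. Shoulders of the teeth in the adjacent columns, if they reach columns $[-1,1]$ above row $0$, have height at least $e-1$ for $P$ and at least $y_Q-e$ for $Q$. So they miss $R$. Apart from the two tips, $R$ can thus contain only the two shoulders of the dent and the two shoulders of the bump. As $R$ is fully occupied, $3(y^*-p+1)\le6$, and hence $y^*=p+1$.
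\end{proof}

\begin{lemma}\label{lem:stack}
A balanced instance $(\mathcal B,w,h)$ of \textsc{Stacking} is a yes-instance if and only if $G_{\mathcal B}$ is a $k\times r$ grid graph.
\end{lemma}

\begin{proof}
\textbf{Forward Direction:} Consider a stack that uses $\mathcal B$. For an interval of level $y$ that begins at position $i$, take the tree of its bar, read from left to right, and translate it by $(27(i-1),\,(y-1)H+e+1)$. In the three columns around the port at position $i'$, level $y$ covers the heights from $(y-1)H+1+10z_{y-1}(i')$ to $yH+10z_y(i')$. In all other columns it covers the heights from $(y-1)H+1$ to $yH$. So the translated trees partition $[k]\times[r]$.

\medskip\noindent\textbf{Reverse Direction:} Consider a $k\times r$ embedding. A bump fills at most one dent, since only one point follows its tip on its line. Lemma~\ref{lem:dent} therefore gives an injection from dents to bumps that does not decrease the size. Since the instance is balanced, dents and bumps have the same multiset of sizes. So the injection is a bijection and preserves sizes.

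The \emph{direction} of a slot is the direction in which its upper tooth points. If the bump of one slot fills the dent of another, we call the second slot the \emph{successor} of the first. The two slots then lie on the same line and have the same direction. If the common size is $a$, the spine of the successor lies
\[
(e+1+10a)+1+(e-10a)=H
\]
steps ahead. Hence the slots are partitioned into chains of successors, which we call \emph{strands}. A strand begins precisely at a slot with lower symbol $0$, so there are $w$ strands. It ends at a slot with upper symbol $0$.

The teeth of a strand with $h'$ slots, together with their bases, occupy a straight segment of $h'H$ points. Since $k<r=hH$, we have $h'\le h$, with equality only if this segment is a full line $\{x\}\times[r]$. There are $wh$ slots in total, so equality holds for every strand. In particular, all spines are horizontal.

Along a strand directed upward, the spines have heights congruent to $e+1$ modulo $H$. Along a strand directed downward, they have heights congruent to $r-e\equiv e+2$. So all slots of one tree belong to strands of the same direction, and they have the same index in their strands. Number the strands from left to right. No strand can cross a spine between two consecutive ports, because all points of its line are occupied by port columns. Hence consecutive slots of a tree belong to consecutive strands.

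Put $z_0=0^w$, and let $z_y(i)$ be the upper symbol of the $y$-th slot of strand $i$. The lower symbol of that slot is $z_{y-1}(i)$, and $z_y(i)=0$ exactly when $y\in\{0,h\}$. For each $y$, the trees partition the $y$-th slots of the strands into intervals, each of which spells the bar of its tree forward or backward. This is a stack that uses exactly $\mathcal B$.
\end{proof}

\subsection{Reduction from Token Machines to Stacking}

We now define machines that read a multiset by consuming its members.

\begin{definition}[Token Machine]
A \emph{token machine} is a nondeterministic Turing machine with one tape of $w\ge3$ cells, where $w$ is given separately. It starts in state $q_0$ on the last cell of the tape $\lend\blank^{w-2}\rend$. An ordinary step rewrites the scanned cell, changes the state, and moves the head left or right within the tape. There are three further distinguished states $q_?$, $q_!$ and $q_{\mathrm{acc}}$, and no ordinary step is possible from $q_?$ or $q_{\mathrm{acc}}$. If the machine is in state $q_?$ and scans $\lend$ followed by $x\#$, where $x$ is a binary word, then in one step it \emph{consumes the token} $x$ and enters state $q_!$. A run that ends in $q_{\mathrm{acc}}$ \emph{accepts} the multiset of tokens that it has consumed.
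\end{definition}

\begin{lemma}\label{lem:machine}
Fix a token machine $M$. Suppose that we are given integers $w\ge3$ and $\tau\ge0$, and a multiset $X$ of binary words of length at most $s$, with $t_X$ distinct members. In time polynomial in $w+\tau+s+|X|$ we can construct a list of instances of \GE\ with the following properties.
\begin{enumerate}[(i)]
\item If $M$ accepts $X$ on $w$ cells within $\tau$ steps, then the list contains a yes-instance.
\item If the list contains a yes-instance, then $M$ accepts $X$ on $w$ cells.
\item Every graph in the list is a forest with $k=27w$, $n=\OO(w(w+\tau))$, $c=\OO(s+1)$ and $t\le t_X+\OO(1)$.
\item If $X$ is empty, then all components belong to a finite family of trees that depends only on $M$.
\end{enumerate}
The implicit constants and the degree of the polynomial depend only on $M$.
\end{lemma}

\begin{proof}
\textbf{Reduction:} The alphabet $\Gamma$ consists of the symbols $0,\fresh,I,I'$, of symbols $\sigma^L$ and $\sigma^R$ for every tape symbol $\sigma$, and of symbols $[q,\sigma]$ for every state $q$ and tape symbol $\sigma$. We call $I$, $I'$ and all $[q,\sigma]$ \emph{head symbols}. The superscripts will indicate on which side of the head a cell lies. Put $h=\tau+w+2$.

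Every instance contains one bar $(0\to I)$ and $w-1$ bars $(0\to\fresh)$, which we call \emph{start bars}. For each $x=x_1\cdots x_j\in X$, with multiplicity, it contains the \emph{token bar}
\[
\bigl([q_?,\lend]\,x_1^R\cdots x_j^R\,\#^R\ \to\ [q_!,\lend]\,x_1^R\cdots x_j^R\,\#^R\bigr).
\]
The remaining bars come from the following finite list.
\begin{enumerate}[(1)]
\item $(a\to a)$ for every $a\ne0$.
\item $(I\,\fresh\to\lend^L\,I')$, $(I'\,\fresh\to\blank^L\,I')$ and $(I'\to[q_0,\rend])$.
\item For every transition from $(q,\sigma)$ to $(q',\sigma')$ and every tape symbol $\rho$, the bar $([q,\sigma]\,\rho^R\to\sigma'^L\,[q',\rho])$ if the head moves right, and the bar $(\rho^L\,[q,\sigma]\to[q',\rho]\,\sigma'^R)$ if it moves left.
\item $(\sigma^L\to0)$, $(\sigma^R\to0)$ and $([q_{\mathrm{acc}},\sigma]\to0)$ for every tape symbol $\sigma$.
\end{enumerate}
We try all $(wh+1)^{\OO(1)}$ ways to give these bars multiplicities in $[0,wh]$. For each balanced multiset $\mathcal B$ so obtained, we output $(G_{\mathcal B},27w,hH)$. Properties (iii) and (iv) are immediate. By Lemma~\ref{lem:stack}, it suffices to prove (i) and (ii) for stacks.

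\medskip\noindent\textbf{Forward Direction:} Given an accepting run of at most $\tau$ steps, let $z_1=I\fresh^{w-1}$. In the next $w$ levels, use the bars~(2) to reach the word $\lend^L(\blank^L)^{w-2}[q_0,\rend]$. Then simulate one step per level with a bar~(3) or a token bar. Fill all other positions, and any spare levels, with bars~(1), and let level $h$ consist of bars~(4). The multiset used by this stack is one of those that we tried.

\medskip\noindent\textbf{Reverse Direction:} Consider a stack that uses one of the multisets. Since $0$ occurs only in $z_0$ and $z_h$, the start bars form level $1$, and the bars~(4) form level $h$. Thus $z_1$ has exactly one head symbol. The bars~(2) and~(3) and the token bars have exactly one head symbol in each of their words. So each of $z_1,\dots,z_{h-1}$ has exactly one head symbol, and each of the levels $2,\dots,h-1$ uses at most one bar not of type~(1).

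The word $z_{h-1}$ contains none of $\fresh,I,I'$. Only the first two bars of~(2) remove a symbol $\fresh$. They move the head onto it and leave a different symbol behind, so the head cannot turn back while they are being used. It must visit every position before the third bar of~(2) is used. Hence it travels from one end to the other. After reversing the whole stack if necessary, we reach the word $\lend^L(\blank^L)^{w-2}[q_0,\rend]$.

From then on, by induction, all symbols left of the head have superscript $L$, and all symbols right of it have superscript $R$. Therefore the bars~(3) and the token bars can occur only in the orientation in which they are written, and each of them performs a legal step of $M$. The last state is $q_{\mathrm{acc}}$, by the form of the bars~(4). Every token bar is used exactly once, so this run accepts $X$.
\end{proof}

\subsection{Lower Bounds under the ETH}

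The next lemma distributes a formula over the multiplicities of $\OO(g)$ trees. It trades the number of different trees against the dimension $k$.

\begin{lemma}\label{lem:sat}
Let $\varphi$ be a 3-CNF formula with $m\ge2$ clauses, and let $g\in[m]$. For some $k=\OO((m/g)\log m)$, we can construct in time $2^{\OO(k)}$ a list of instances of \GE\ on forests, each with
\[
n=2^{\OO(k)},\qquad c=\OO(\log(2g)),\qquad t=\OO(g),
\]
such that $\varphi$ is satisfiable if and only if the list contains a yes-instance. All implicit constants are absolute.
\end{lemma}

\begin{proof}
\textbf{Reduction:} Put $B=\lceil3m/g\rceil$. Order the occurrences of each variable, and draw a \emph{link} from each occurrence to the next one. There are fewer than $3m$ links, so we can give them distinct \emph{addresses} $(p,i)\in[g]\times[0,B-1]$. Split the clauses into $g$ groups of at most $B$ clauses each. The \emph{description} of a group lists its clauses, giving for each literal its sign and the addresses of its incoming and outgoing links, where these exist. It has $\OO(B\log m)$ bits. Prefix it with $1$, and read it as a positive integer. Let $D_j$ be the integer obtained from group $j$.

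The multiset $X$ contains $D_j$ copies of the token $0\,\bin(j)$ for each $j\in[g]$. For each $p\in[g]$ it contains $\sum_i2^i$ copies of the token $1\,\bin(p)$, where $i$ ranges over the values for which $(p,i)$ is the address of a link.

We use a single token machine $M$, independent of $\varphi$ and $g$. In round $j=1,2,\dots$ it does the following.
\begin{enumerate}
\item It guesses a positive integer $D$ and consumes $D$ copies of $0\,\bin(j)$.
\item It reads $D$ as a description and guesses a truth value for the variable at each occurrence in it. It rejects if the description is malformed or one of its clauses has no true literal.
\item It \emph{pays} for the outgoing link of each occurrence with value true, and for the incoming link of each occurrence with value false. To pay for the link $(p,i)$, it consumes $2^i$ copies of $1\,\bin(p)$.
\item It either accepts or proceeds to the next round.
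\end{enumerate}
A run that guesses $D_1,\dots,D_g$ and stops after round $g$ needs $\OO(B\log m)$ cells and $2^{\OO(B\log m)}$ steps. We apply Lemma~\ref{lem:machine} with $w=\Theta(B\log m)$ and $\tau=2^{\Theta(w)}$ large enough for such runs. There are at most $2g$ distinct tokens, each of length $\OO(\log(2g))$, and $|X|=2^{\OO(w)}$. This gives the stated bounds.

\medskip\noindent\textbf{Correctness:} In a run that guesses $D_1,\dots,D_g$, each link is paid for zero, one or two times. It is paid for exactly once if and only if its two occurrences receive the same value. Hence a satisfying assignment gives a run that accepts $X$ within $\tau$ steps.

Conversely, consider any run that accepts $X$. The token $0\,\bin(j)$ is consumed only in round $j$, and at least once in that round. So the run has exactly $g$ rounds, and it guesses $D_j$ in round $j$. Fix $p$, and let $\varepsilon_i\in\{0,1,2\}$ be the number of payments for the link $(p,i)$. Then $\sum_i(\varepsilon_i-1)2^i=0$. If $i$ were the smallest index with $\varepsilon_i\ne1$, this sum would be congruent to $2^i$ modulo $2^{i+1}$. So every link is paid for exactly once. The guessed values are therefore consistent, and they satisfy $\varphi$.
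\end{proof}

\thmETH*

\begin{proof}
In each case we run the assumed algorithm on the $2^{\OO(k)}$ instances of Lemma~\ref{lem:sat}, and check that this decides $\varphi$ in time $2^{o(m)}$. Let $\kappa$ be a constant such that $c\le\kappa\log(2g)$ in that lemma, and put $\delta=1/(6\kappa)$. We may assume that $m$ is large.

For (a) and (b), take $g=\lceil\log^3m\rceil$. Then $k=\OO(m/\log^2m)$, $c=\OO(\log\log m)$, and $\mu\le(2g)^{1/6}=\OO(\sqrt{\log m})$. The logarithm of the total running time is at most
\[
2^{\OO(\sqrt{\log m})}+\OO\bigl(k\sqrt{\log m}\bigr)\quad\text{in case (a)},\qquad
m^{1-\varepsilon}(\log m)^{\OO(1)}+\OO(k)\quad\text{in case (b)}.
\]
Both quantities are $o(m)$.

For (c), take $g=\lceil\sqrt m\rceil$. Then $k=\OO(\sqrt m\log m)$ and $t=\OO(\sqrt m)$, so $k\cdot o(t/\log t)+\OO(k)=o(m)$.

For (d), take $g=m$. Then $k+c=\OO(\log m)$ and $n=m^{\OO(1)}$, so the total running time is $2^{m^{o(1)}}$.
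\end{proof}

\corTd*

\begin{proof}
A connected graph with more than one vertex has a vertex whose removal decreases the treedepth. If the maximum degree is at most four, this removal leaves at most four components. By induction, $c\le(4^{\td}-1)/3$, and the upper bound follows from Theorem~\ref{thm:alg}. For a forest, repeatedly removing centroids gives $\td\le1+\log c$. The lower bound thus follows from Theorem~\ref{thm:eth}(a).
\end{proof}

\subsection{Hardness for Components of Constant Size}

It remains to treat the parameter $c$ alone. Here the machine consumes no tokens.

\thmNE*

\begin{proof}
Fix a prefix-free binary encoding $\langle A\rangle$ of nondeterministic one-tape Turing machines. Let $M$ be the following token machine. It counts its tape cells to obtain $\bin(w)$, and rejects unless this word has the form $1\langle A\rangle z10^j$. Such a decomposition is unique. It then simulates $A$ on the input $z$, and accepts if the simulated run accepts before the tape is exhausted. Let $\mathcal T$ be the family given by Lemma~\ref{lem:machine}(iv) for $M$.

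\medskip\noindent(i)$\Rightarrow$(iii). Let $\Lambda\in\mathsf{NE}$, and let $A$ be a nondeterministic one-tape machine that accepts $\Lambda$ in time $2^{\OO(|z|)}$. Given $z$, define $w$ by $\bin(w)=1\langle A\rangle z10^j$, where $j=C(|z|+1)$, and put $\tau=w^C$. Let the constant $C$ be large enough in terms of $A$. If $z\in\Lambda$, then $M$ accepts the empty multiset on $w$ cells within $\tau$ steps. If $z\notin\Lambda$, then $M$ has no accepting run on $w$ cells. By Lemma~\ref{lem:machine}, in time $2^{\OO(|z|)}$ we obtain a list of instances with components in $\mathcal T$ that contains a yes-instance exactly when $z\in\Lambda$. By~(i), we can solve all of them in time $2^{\OO(|z|)}$. Hence $\Lambda\in\mathsf E$.

\medskip\noindent(iii)$\Rightarrow$(ii). Encode an instance by the adjacency matrices of $C_1,\dots,C_t$, together with $n_1,\dots,n_t,k,r$ in binary. Since $t=2^{\OO(c)}$, this takes $2^{\OO(c)}\log n$ bits. An encoding with $\lambda$ bits describes a graph with $2^{\OO(\lambda)}$ vertices, for which an embedding can be guessed and checked in time $2^{\OO(\lambda)}$. So the encodings of yes-instances form a language in $\mathsf{NE}$. By~(iii) this language is in $\mathsf E$, which gives running time $n^{2^{\OO(c)}}$.

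\medskip\noindent(ii)$\Rightarrow$(i). The family $\mathcal T$ is finite, so $c$ is bounded on these forests.

\medskip\noindent The last assertion follows because every FPT problem is in XP, and $\mathsf E=\mathsf{NE}$ implies $\mathsf{EXP}=\mathsf{NEXP}$.
\end{proof}

\end{document}
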